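\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lemma}[trm]{Lemma}
\newtheorem{rem}[trm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rw}{\rightharpoonup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Extremals for improved Adams-type inequalities\\ without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of DelaTorre and Mancini that Adams' inequality on $H^m_0(\Omega)$, $\Omega\subseteq\R^{2m}$, and its improvements of Adimurthi-Druet type have extremal functions. An elementary inequality between two level sets shows that a non-compact maximizing sequence carries its excess mass in a thin range of heights. By rearranging this mass we produce a function which beats the supremum. The argument uses no Euler-Lagrange equation, no elliptic regularity and no explicit bubble, and the concentration level is never computed. It proves the inequalities themselves along the way, and it applies to Lipschitz domains.
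\end{abstract}

\section{Introduction}

Fix an integer $m\ge1$ and a bounded open set $\Omega\subseteq\R^{2m}$. We equip $H^m_0(\Omega)$ with the norm $\|\Delta^{\frac m2}u\|_{L^2(\Omega)}$, where $\Delta^{\frac m2}$ stands for $\nabla\Delta^{\frac{m-1}2}$ when $m$ is odd, and for $\beta>0$ we set
$$
F_\beta(u):=\int_\Omega e^{\beta u^2}dx .
$$
Following the work of Trudinger \cite{Tru} and Moser \cite{Mos} on the case $m=1$, Adams \cite{Ada} showed that $F_\beta$ is bounded on the unit ball of $H^m_0(\Omega)$ exactly when
$$
\beta\le\beta^*:=m(2m-1)!\,\mathrm{Vol}(\mathbb S^{2m})=(4\pi)^m m!.
$$
For $\beta=\beta^*$ the functional is not weakly continuous on this ball, so it is not clear that it has a maximum. That it does was proved by Carleson and Chang \cite{CC} for the disk, by Flucher \cite{Flu} for planar domains, by Lu and Yang \cite{LY} for $m=2$, and by DelaTorre and Mancini \cite{DM} for every $m$.

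The last of these papers also covers a stronger family of inequalities, which originates in \cite{AD} and \cite{Tin}, and whose extremals had been found in \cite{Yan} for $m=1$ and in \cite{Ngu} for $m=2$. For $\alpha\ge0$ put
$$
M_\alpha:=\Big\{u\in H^m_0(\Omega)\;:\;\|\Delta^{\frac m2}u\|_{L^2(\Omega)}^2-\alpha\|u\|_{L^2(\Omega)}^2\le1\Big\},
\qquad S_{\alpha,\beta}:=\sup_{M_\alpha}F_\beta,
$$
and let $\lambda_1(\Omega)$ be the minimum of $\|\Delta^{\frac m2}u\|_{L^2(\Omega)}^2/\|u\|_{L^2(\Omega)}^2$ on $H^m_0(\Omega)\setminus\{0\}$. Our purpose is to give a simple proof of the following statement. For smooth $\Omega$ it is the main result, Theorem 1.2, of \cite{DM}.

\begin{trm}\label{main}
Let $m\ge1$ and let $\Omega\subseteq\R^{2m}$ be a bounded open set with Lipschitz boundary.
\begin{enumerate}
\item If $0\le\alpha<\lambda_1(\Omega)$ and $0<\beta\le\beta^*$, then $S_{\alpha,\beta}$ is finite and is attained by a function in $M_\alpha$.
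\item For all other $\alpha\ge0$ and $\beta>0$, one has $S_{\alpha,\beta}=+\infty$.
\end{enumerate}
\end{trm}

We leave out $\beta=0$, for which the functional is constant. The substance of the theorem is attainment at $\beta=\beta^*$. In \cite{DM} it comes from a blow-up analysis of subcritical extremals. This requires Lorentz-Zygmund regularity, the classification of solutions to Liouville's equation of order $2m$, pointwise derivative bounds, polyharmonic truncations, a Pohozaev identity and a neck analysis. The outcome is an explicit threshold, which is then exceeded by gluing a bubble to the Green's function. For $\alpha=0$ and $m\ge2$, Chen and Deng \cite{CD} recently showed that the same threshold is the exact concentration level of weakly null sequences, and this gives another proof of attainment. They rely on comparison with balls, on a radial reduction through the symmetry of maximizers of polynomial functionals, and on the expansion of a test family. For first order derivatives on a ball, Li and Sun \cite{LS} obtain extremals from a one-dimensional dual problem.

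We keep the scheme of Carleson and Chang, in which an upper bound is played against a test function, but we never evaluate the threshold. Instead, we introduce numbers $\Theta_L$, defined by a variational problem for probability densities depending on a large parameter $L$. We prove that loss of compactness forces
\begin{equation}\label{intro1}
S_{\alpha,\beta^*}\le|\Omega|+\Theta_L+Ce^{-L/8}
\end{equation}
(Proposition \ref{upper}), whereas in any case
\begin{equation}\label{intro2}
S_{\alpha,\beta^*}\ge|\Omega|+\Theta_L+\frac cL
\end{equation}
(Proposition \ref{lower}). These bounds are incompatible for large $L$. They are obtained in three steps.

First, we test a function against the normalized indicators of two of its level sets. One application of the Cauchy-Schwarz inequality then shows that the excess mass of a concentrating function comes from the heights within $L/\mu$ of a single value $\mu$, up to an error exponentially small in $L$. This is a Hilbert space version of the idea behind the one-dimensional lemmas of Moser \cite{Mos} and Adams \cite[Lemma 1]{Ada}. Averages of a Green's function over level sets are also used in \cite{CD} to locate a dominant height.

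Next, we normalize the mass carried by these heights to a probability density, and we compare its entropy with its logarithmic energy. This gives \eqref{intro1}. The comparison is an instance of the Gibbs variational principle, which is also the starting point of \cite{LS}. The functional that appears is the one in the logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL,Bec}. The dual inequality, Onofri's, was used in \cite{IM} to bound concentration levels in the plane. We need neither inequality.

Finally, we symmetrize this density, dilate it to a ball of radius $e^{-L}$ around a maximum point of the Robin function, and use its potential as a test function. Transplanting a radial object to such a point goes back to \cite{Flu}, and the gain $c/L$ in \eqref{intro2} is the familiar contribution of the tail of the Green's function, as in \cite[Section 5]{DM}. What appears to be new is that the maximizing sequence itself supplies the profile, with an error much smaller than this gain. This is why no bubble has to be identified.

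Section \ref{prel} sets up the notation and the linear tools. Section \ref{levels} contains the level set estimates, which give the inequalities and the subcritical extremals. We prove \eqref{intro1} in Section \ref{conc}, and \eqref{intro2} together with Theorem \ref{main} in Section \ref{test}. The Appendix constructs the Green's function and proves the properties of it that we use.

\section{Preliminaries}\label{prel}

We write $N:=2m$ and $d(x):=\dist(x,\partial\Omega)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Unless otherwise stated, $\alpha\in[0,\lambda_1(\Omega))$ is fixed, integrals are taken over $\Omega$, and $c,C$ are positive constants depending only on $m$, $\alpha$ and $\Omega$. Besides basic real and functional analysis, we use three classical facts.
\begin{itemize}
\item \emph{The fundamental solution:} $(-\Delta)^m(-N\log|x|)=\beta^*\delta_0$ in $\R^N$.
\item \emph{Hardy's inequality} \cite[Theorem 1.4.4.4]{Gri}: $\|d^{-m}u\|_2\le C\|\Delta^{\frac m2}u\|_2$ for $u\in H^m_0(\Omega)$. The regularity of $\partial\Omega$ enters only here.
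\item \emph{Riesz's rearrangement inequality} \cite[Theorem 3.7]{LL}: let $f,w\ge0$ be measurable functions with bounded support in $\R^N$, with $w$ radial and nonincreasing. Then $\int_{\R^N}\int_{\R^N} f(x)w(x-y)f(y)\,dxdy$ does not decrease when $f$ is replaced by its symmetric decreasing rearrangement $f^*$.
\end{itemize}

We absorb $\alpha$ and $\beta^*$ into the scalar product
$$
\langle u,v\rangle:=\frac1{\beta^*}\int\big(\Delta^{\frac m2}u\cdot\Delta^{\frac m2}v-\alpha uv\big)dx,\qquad \|u\|^2:=\langle u,u\rangle .
$$
Since $\alpha<\lambda_1(\Omega)$, this defines an equivalent norm on $H^m_0(\Omega)$. Multiplying functions by $\sqrt{\beta^*}$, we see that
$$
S_{\alpha,\theta\beta^*}=\sup_{\|u\|\le1}F_\theta(u)\qquad\text{for every }\theta>0 .
$$
In the critical case we abbreviate $F:=F_1$ and $S:=S_{\alpha,\beta^*}$. Clearly $S>|\Omega|$.

For $f\in L^2(\Omega)$, let $Tf\in H^m_0(\Omega)$ be defined by $\langle Tf,v\rangle=\int fv\,dx$ for all $v\in H^m_0(\Omega)$. The operator $T$ is bounded and symmetric on $L^2(\Omega)$, and the Cauchy-Schwarz inequality gives
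\begin{equation}\label{CS}
\Big(\int uf\,dx\Big)^2\le\|Tf\|^2=\int f\,Tf\,dx\qquad\text{whenever }\|u\|\le1 .
\end{equation}
The kernel of $T$ is $\beta^*$ times the Green's function of $(-\Delta)^m-\alpha$, and it may change sign. We need the following properties, which are proved in the Appendix.

\begin{prop}\label{green}
There is a function $R$ on $\Omega\times\Omega$, locally H\"older continuous with exponent $\frac14$, such that $K(x,y):=-N\log|x-y|+R(x,y)$ satisfies:
\begin{enumerate}
\item $Tf(x)=\int K(x,y)f(y)\,dy$ for every $f\in L^2(\Omega)$ and a.e. $x\in\Omega$.
\item $|K(x,y)|\le N\log^+\frac{d(x)}{|x-y|}+C$ for all $x\ne y$ in $\Omega$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{robin}
The Robin function $x\mapsto R(x,x)$ attains its supremum $R^*$ at some point $x^*\in\Omega$. The function $k(x,y):=|K(x,y)|+N\log|x-y|$ is bounded above, and
\begin{equation}\label{diag}
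\lim_{\delta\to0}\ \sup_{0<|x-y|<\delta}k(x,y)\le R^*.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{green}, for $x\ne y$ we have
$$
R(x,y)\le k(x,y)\le C+N\log\max\{d(x),|x-y|\}.
$$
Hence $k$ is bounded above. Moreover, the continuous function $R(x,x)$ is at most $C+N\log d(x)$, so it has a maximum point in $\Omega$. For \eqref{diag}, it suffices to consider points $x_n\ne y_n$ with a common limit $x\in\overline\Omega$. If $x\in\partial\Omega$, then $k(x_n,y_n)\to-\infty$. If $x\in\Omega$, then $K(x_n,y_n)>0$ for large $n$, and so $k(x_n,y_n)=R(x_n,y_n)\to R(x,x)\le R^*$.
\end{proof}

By a \emph{density} we mean a bounded measurable function $\rho\ge0$ which vanishes outside $\Omega$ and has integral $1$.

\begin{lemma}\label{pot}
There is a constant $C_0$ such that, if $\rho$ is a density bounded by $\Lambda$, then
$$
\int_E|K(x,y)|\rho(y)\,dy\le C_0+(\log\Lambda)\int_E\rho\,dy
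$$
for every $x\in\Omega$ and every measurable set $E\subseteq\Omega$.
\end{lemma}

\begin{proof}
Since $k$ is bounded above, $|K(x,y)|\le C+\log\Lambda+\log^+\frac1{\Lambda|x-y|^N}$. The integral of the last term against $\rho$ is at most
$$
\Lambda\int_{\R^N}\log^+\frac1{\Lambda|z|^N}\,dz=\int_{\R^N}\log^+\frac1{|z|^N}\,dz,
$$
which is finite and independent of $\Lambda$.
\end{proof}

We now define the numbers $\Theta_L$. For a density $\rho$, let
$$
J(\rho):=N\iint\log\frac1{|x-y|}\,\rho(x)\rho(y)\,dxdy-\int\rho\log\rho\,dx,
$$
with $0\log0=0$. For $L>0$, let $\D_L$ be the set of densities with $\|\rho\|_\infty\,|\{\rho>0\}|\le e^{4L}$, and set
$$
\Theta_L:=\sup_{\rho\in\D_L}e^{J(\rho)+R^*}.
$$
The elements of $\D_L$ can be moved into any ball without decreasing $J$.

\begin{lemma}\label{move}
For every $\rho\in\D_L$ and every ball $B\subseteq\Omega$, there is a density $\sigma$ which vanishes outside $B$ and satisfies $\sigma\le e^{4L}/|B|$ and $J(\sigma)\ge J(\rho)$.
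\end{lemma}

\begin{proof}
In this proof the integrals defining $J$ are taken over $\R^N$. The rearrangement $\rho^*$ is equimeasurable with $\rho$. Riesz's inequality with $w(z)=\log^+(D/|z|)$, where $D$ exceeds the diameters of the supports of $\rho$ and $\rho^*$, therefore gives $J(\rho^*)\ge J(\rho)$. Choose $a\in\R^N$ and $\lambda>0$ so that $\sigma(x):=\lambda^{-N}\rho^*((x-a)/\lambda)$ has support $\overline B$. This change of variables adds $-N\log\lambda$ to each of the two terms whose difference is $J$, so $J(\sigma)=J(\rho^*)$. Finally, $\|\sigma\|_\infty|B|=\|\rho\|_\infty|\{\rho>0\}|\le e^{4L}$.
\end{proof}

\section{Level set estimates and subcritical extremals}\label{levels}

Given $u\in H^m_0(\Omega)$ with $\|u\|\le1$, we define for $t>0$
$$
A_t:=\{|u|\ge t\}\qquad\text{and}\qquad g(t):=e^{t^2}|A_t| .
$$
By Fubini's theorem,
\begin{equation}\label{cake}
F(u)=|\Omega|+\int_0^\infty2t\,g(t)\,dt .
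\end{equation}
Our basic estimate says that $g$ cannot be large at two distant heights.

\begin{lemma}\label{two}
For $0<s\le t$ we have
$$
g(s)^3g(t)\le e^{4C_0}e^{-2s(t-s)}.
$$
In particular, $g\le e^{C_0}$.
\end{lemma}

\begin{proof}
We may assume $|A_t|>0$. For $\tau\in\{s,t\}$, let $f_\tau:=\sgn(u)\one_{A_\tau}/|A_\tau|$. Then $|f_\tau|$ is a density and $\int uf_\tau\,dx\ge\tau$. By Lemma \ref{pot},
$$
\|Tf_\tau\|_\infty\le C_0-\log|A_\tau|=C_0+\tau^2-\log g(\tau).
$$
Applying \eqref{CS} to $f_s+f_t$ and using the symmetry of $T$, we get
\begin{align*}
(s+t)^2&\le\int(f_s+2f_t)\,Tf_s\,dx+\int f_t\,Tf_t\,dx\\
&\le3\|Tf_s\|_\infty+\|Tf_t\|_\infty\le4C_0+3s^2+t^2-\log\big(g(s)^3g(t)\big).
\end{align*}
This is the claim, because $(s+t)^2-3s^2-t^2=2s(t-s)$. The bound on $g$ is the case $s=t$.
\end{proof}

Since $g$ is bounded, there is $\mu\ge1$ such that $g\le2g(\mu)$ on $[1,+\infty)$. We call such a number a \emph{dominant height} of $u$.

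\begin{lemma}\label{window}
If $\mu$ is a dominant height of $u$, then
\begin{equation}\label{decay}
g(t)\le Ce^{-\frac12\min\{t,\mu\}|t-\mu|}\qquad\text{for }t\ge1,
\end{equation}
and, for every $L\ge0$,
\begin{equation}\label{tail}
\int_{\{t\ge1,\ |t-\mu|\ge L/\mu\}}2t\,g(t)\,dt\le C\big(e^{-L/8}+e^{-\mu/8}\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $g(t)^4\le2g(t)^3g(\mu)$ for $1\le t\le\mu$, and $g(t)^4\le8g(\mu)^3g(t)$ for $t\ge\mu$. In both cases Lemma \ref{two} gives \eqref{decay}.

For $1\le t\le\mu/2$, \eqref{decay} yields $g(t)\le Ce^{-\mu/4}$. These heights contribute at most $C\mu^2e^{-\mu/4}\le Ce^{-\mu/8}$ to \eqref{tail}. For the remaining ones we write $t=\mu+\tau/\mu$. Then $g(t)\le Ce^{-|\tau|/4}$ and $t\,dt=(1+\tau/\mu^2)\,d\tau$, so they contribute at most $C\int_{|\tau|\ge L}(1+|\tau|)e^{-|\tau|/4}d\tau\le Ce^{-L/8}$.
\end{proof}

\begin{prop}\label{sub}
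We have $S<+\infty$. Moreover, $S_{\alpha,\beta}$ is attained for $0<\beta<\beta^*$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{cake}, using $g\le e^{C_0}$ on $(0,1)$ and \eqref{tail} with $L=0$. Now let $\theta=\beta/\beta^*<1$, and let $u_n$ be a maximizing sequence for $F_\theta$ on $\{\|u\|\le1\}$. By Rellich's theorem, a subsequence converges weakly and a.e. to some $u_0$ with $\|u_0\|\le1$. The functions $e^{\theta u_n^2}$ are bounded in $L^{1/\theta}(\Omega)$ by the first claim, so Vitali's theorem gives $F_\theta(u_n)\to F_\theta(u_0)$.
\end{proof}

\section{Maximizing sequences at the critical exponent}\label{conc}

Take $u_n\in H^m_0(\Omega)$ with $\|u_n\|\le1$ and $F(u_n)\to S$. After passing to a subsequence,
\begin{equation}\label{seq}
u_n\rw u_0\ \text{ in }H^m_0(\Omega),\qquad u_n\to u_0\ \text{ a.e. in }\Omega,\qquad\|u_0\|\le1 .
\end{equation}
This section is devoted to the following bound.

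\begin{prop}\label{upper}
If $F(u_0)<S$, then $S\le|\Omega|+\Theta_L+Ce^{-L/8}$ for all sufficiently large $L$.
\end{prop}

Let $g_n$ and $g_0$ be the functions associated with $u_n$ and $u_0$ in Section \ref{levels}, and let $\mu_n$ be a dominant height of $u_n$. We have $g_n(t)\to g_0(t)$ whenever $|\{|u_0|=t\}|=0$, hence for all but countably many $t>0$. We begin with a substitute for the concentration-compactness alternative of Lions \cite{Lio}.

\begin{lemma}\label{alt}
If $F(u_0)<S$, then $u_0=0$ and $\mu_n\to+\infty$.
\end{lemma}

\begin{proof}
Recall that $g_n\le e^{C_0}$. If $u_0\neq0$, there is $s>0$ such that $g_n(s)\to g_0(s)>0$. Lemma \ref{two} then gives $g_n(t)=O(e^{-2st})$, uniformly in $t$ and in large $n$. If $\mu_n$ is bounded along a subsequence, then \eqref{decay} gives $g_n(t)=O(e^{-t/2})$, uniformly along that subsequence. In either case, dominated convergence in \eqref{cake} yields $F(u_0)=S$, contrary to the assumption.
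\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We fix $L$ and let $n\to+\infty$. The symbols $o(1)$ and $O(1)$ refer to this limit and may depend on $L$, while $C$ does not.

\medskip
\emph{Step 1: a density in $\D_L$.} Let $t_n^\pm:=\mu_n\pm L/\mu_n$. By Lemma \ref{alt}, $t_n^->1$ for large $n$. Define
$$
E_n:=\{|u_n|\ge t_n^-\},\qquad w_n:=\min\{|u_n|,t_n^+\},\qquad Z_n:=\int_{E_n}e^{w_n^2}dx\le S .
$$
As in \eqref{cake}, $Z_n=g_n(t_n^-)+\int_{t_n^-}^{t_n^+}2t\,g_n\,dt$. Since $u_0=0$, bounded convergence gives $\int_0^12t\,g_n\,dt\to0$. Hence \eqref{cake} and \eqref{tail} imply
\begin{equation}\label{mass}
\liminf_{n\to+\infty}Z_n\ge S-|\Omega|-Ce^{-L/8}.
\end{equation}
We take $L$ so large that the right-hand side is positive, and consider the densities
$$
\rho_n:=Z_n^{-1}e^{w_n^2}\one_{E_n}.
$$
On $E_n$ we have $t_n^-\le w_n\le t_n^+$, and $(t_n^+)^2-(t_n^-)^2=4L$. Therefore
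$$
\rho_n\le\Lambda_n:=\frac{e^{(t_n^+)^2}}{Z_n}\le\frac{e^{4L}}{|E_n|},
$$
so that $\rho_n\in\D_L$. Note also that $\log\Lambda_n=\mu_n^2+O(1)$.

\medskip
\emph{Step 2: entropy and energy.} Let $a_n:=\int w_n\rho_n\,dx\in[t_n^-,t_n^+]$. Since $w_n\le|u_n|$, inequality \eqref{CS} with $f=\sgn(u_n)\rho_n$ gives
\begin{equation}\label{energy}
a_n^2\le\iint|K(x,y)|\,\rho_n(x)\rho_n(y)\,dxdy .
\end{equation}
On the other hand, $|w_n-a_n|\le2L/\mu_n$ on $E_n$, so
$$
\log Z_n+\int\rho_n\log\rho_n\,dx=\int w_n^2\rho_n\,dx=a_n^2+\int(w_n-a_n)^2\rho_n\,dx=a_n^2+o(1).
$$
Combining these two relations and writing $|K|=-N\log|x-y|+k$, we obtain
\begin{equation}\label{gibbs}
\log Z_n\le J(\rho_n)+\iint k(x,y)\,\rho_n(x)\rho_n(y)\,dxdy+o(1).
\end{equation}

\medskip
\emph{Step 3: concentration on the diagonal.} Fix $\delta>0$ and let
$$
p_n:=\iint_{\{|x-y|<\delta\}}\rho_n(x)\rho_n(y)\,dxdy\le1 .
$$
For $|x-y|\ge\delta$ the kernel $K$ is bounded by a constant $C_\delta$. Thus \eqref{energy} and Lemma \ref{pot}, applied with $E=\Omega\cap B_\delta(x)$, give
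$$
\mu_n^2-2L\le a_n^2\le C_\delta+C_0+p_n\log\Lambda_n=p_n\mu_n^2+O(1).
$$
Hence $p_n\to1$ for every $\delta>0$. By Lemma \ref{robin}, the double integral in \eqref{gibbs} is then at most $R^*+o(1)$. Since $\rho_n\in\D_L$, it follows that $\limsup_{n\to+\infty}Z_n\le\Theta_L$. Together with \eqref{mass}, this proves the proposition.
\end{proof}

\section{Potentials as test functions and the proof of Theorem \ref{main}}\label{test}

Let $x^*$ be as in Lemma \ref{robin}. We fix a ball $U\subset\subset\Omega$ centered at $x^*$, so small that $K\ge1$ on $U\times U$. To a density $\sigma$ vanishing outside $U$ we associate
$$
Q:=\|T\sigma\|^2=\iint K(x,y)\sigma(x)\sigma(y)\,dxdy\ge1\qquad\text{and}\qquad v:=\frac{T\sigma}{\sqrt Q}.
$$
Then
\begin{equation}\label{v}
\|v\|=1,\qquad\int v^2\sigma\,dx\ge\Big(\int v\sigma\,dx\Big)^2=Q,\qquad v^2\ge\frac1Q\ \text{ a.e. in }U.
\end{equation}

\begin{prop}\label{lower}
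For all sufficiently large $L$, we have $S\ge|\Omega|+\Theta_L+c/L$.
\end{prop}

\begin{proof}
Let $B$ be the ball with center $x^*$ and radius $e^{-L}$. For large $L$ we have $B\subseteq U$ and $|B|\le\frac12|U|$. Given $\rho\in\D_L$, let $\sigma$ be the density provided by Lemma \ref{move}, and define $Q$ and $v$ as above. No constant below depends on $\rho$ or $L$.

Inside $B$ we use Jensen's inequality for the measure $\sigma\,dx$, then \eqref{v}, and then the H\"older continuity of $R$:
\begin{align*}
\log\int_Be^{v^2}dx&\ge\log\int_{\{\sigma>0\}}e^{v^2-\log\sigma}\sigma\,dx\ge Q-\int\sigma\log\sigma\,dx\\
&=J(\sigma)+\iint R(x,y)\sigma(x)\sigma(y)\,dxdy\ge J(\rho)+R^*-Ce^{-L/4}.
\end{align*}
Since $\int_Be^{v^2}dx\le S<+\infty$, this implies
\begin{equation}\label{in}
e^{J(\rho)+R^*}\le\exp\big(Ce^{-L/4}\big)\int_Be^{v^2}dx\le\int_Be^{v^2}dx+Ce^{-L/4}.
\end{equation}

Outside $B$ we use $e^{v^2}\ge1+v^2$. By Lemma \ref{pot}, $Q\le C_0+\log(e^{4L}/|B|)\le CL$. So the last property in \eqref{v} gives
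\begin{equation}\label{out}
\int_{\Omega\setminus B}e^{v^2}dx\ge|\Omega|-|B|+\frac{|U\setminus B|}Q\ge|\Omega|-Ce^{-NL}+\frac{2c}L
\end{equation}
for a suitable $c>0$. From \eqref{in} and \eqref{out} we obtain
$$
S\ge F(v)\ge|\Omega|+e^{J(\rho)+R^*}+\frac{2c}L-Ce^{-L/4}.
$$
For large $L$ we have $Ce^{-L/4}\le c/L$, and it remains to take the supremum over $\rho\in\D_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]\mbox{}

\emph{1.} By Proposition \ref{sub}, we only have to show that $S$ is attained. Let $u_0$ be as in \eqref{seq}. If $F(u_0)<S$, then Propositions \ref{lower} and \ref{upper} give
$$
\frac cL\le S-|\Omega|-\Theta_L\le Ce^{-L/8}
$$
for all large $L$, which is impossible. Hence $F(u_0)=S$, and $u_0/\sqrt{\beta^*}\in M_\alpha$ is an extremal for $F_{\beta^*}$.

\emph{2.} Suppose first that $\alpha<\lambda_1(\Omega)$ and $\beta=\theta\beta^*$ with $\theta>1$. Take $B=B_r(x^*)\subseteq U$ and $\sigma=\one_B/|B|$. Then $Q\ge-N\log r-C$, so Jensen's inequality and \eqref{v} yield
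$$
S_{\alpha,\beta}\ge F_\theta(v)\ge|B|e^{\theta Q}\ge ce^{-\theta C}r^{N(1-\theta)}\to+\infty\qquad\text{as }r\to0 .
$$
Suppose now that $\alpha\ge\lambda_1(\Omega)$, and let $\varphi\neq0$ realize the minimum defining $\lambda_1(\Omega)$. Then $M_\alpha$ contains every multiple of $\varphi$. Thus $S_{\alpha,\beta}\ge F_\beta(t\varphi)\ge\beta t^2\|\varphi\|_2^2$ for all $t$, and $S_{\alpha,\beta}=+\infty$.
\end{proof}

\begin{rem}
The proof shows that every maximizing sequence at $\beta=\beta^*$ is precompact in $H^m_0(\Omega)$. Indeed, $F(u_0)=S$ forces $\|u_0\|=1$, so the weak convergence in \eqref{seq} is strong.
\end{rem}

\appendix
\section{Appendix: Construction of the Green's function}

We use the classical parametrix method, cutting off the fundamental solution at the scale $d(x)$. Hardy's inequality then makes the estimates uniform up to the boundary. For finer bounds on smooth domains, see \cite{DS}.

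\begin{proof}[Proof of Proposition \ref{green}]
Let $P:=\frac1{\beta^*}((-\Delta)^m-\alpha)$, so that $PTf=f$ in the sense of distributions in $\Omega$. Fix $\chi\in C_c^\infty(B_{1/2}(0))$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}(0)$, and put $\phi(z):=-N\chi(z)\log|z|$. Then $(-\Delta)^m\phi=\beta^*(\delta_0-h)$ for some $h\in C_c^\infty(B_{1/2}(0))$. For $x\in\Omega$, the functions
$$
\phi_x(y):=\phi\Big(\frac{y-x}{d(x)}\Big),\qquad h_x(y):=\frac1{d(x)^N}\,h\Big(\frac{y-x}{d(x)}\Big)+\frac\alpha{\beta^*}\phi_x(y)
$$
satisfy $P\phi_x=\delta_x-h_x$. They are supported in $B_{d(x)/2}(x)$, where $\frac12d(x)\le d\le\frac32d(x)$. Since $N=2m$, a change of variables gives
\begin{equation}\label{weights}
\|d^{-m}\phi_x\|_2+\|d^mh_x\|_2\le C .
\end{equation}
By Hardy's inequality, $\|Th_x\|^2=\int h_x\,Th_x\,dy\le\|d^mh_x\|_2\|d^{-m}Th_x\|_2\le C\|Th_x\|$. Therefore
\begin{equation}\label{Th}
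\|Th_x\|\le C .
\end{equation}

\emph{The representation formula.} For every $f\in L^2(\Omega)$ and a.e. $x\in\Omega$, we claim that
\begin{equation}\label{mean}
Tf(x)=\int\phi_xf\,dy+\int h_x\,Tf\,dy=\int(\phi_x+Th_x)f\,dy .
\end{equation}
Indeed, for small $\eps$ the standard mollifications satisfy $P(Tf)_\eps=f_\eps$ near the support of $\phi_x$. We test the identity $P\phi_x=\delta_x-h_x$ against $(Tf)_\eps$ and let $\eps\to0$. This gives the first equality at each Lebesgue point of $Tf$. The second one is the symmetry of $T$.

Applying the first equality of \eqref{mean} to $f=h_x$, we find that $Th_x(y)$ agrees, for a.e. $y$, with
$$
W(x,y):=\int h_x(z)\phi_y(z)\,dz+\langle Th_x,Th_y\rangle .
$$
So the first assertion of the proposition holds with $K(x,y):=\phi_x(y)+W(x,y)$.

\medskip
\emph{The pointwise bound.} By \eqref{weights}, \eqref{Th} and the Cauchy-Schwarz inequality, $|W|\le C$ on $\Omega\times\Omega$. Since $0\le\phi_x(y)\le N\log^+\frac{d(x)}{|x-y|}$, the second assertion follows.

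\medskip
\emph{H\"older continuity.} With $\chi$ evaluated at $(y-x)/d(x)$, the regular part of $K$ is
$$
R(x,y)=N\chi\log d(x)+N(1-\chi)\log|x-y|+W(x,y).
$$
The first two terms are locally Lipschitz on $\Omega\times\Omega$, because $d$ is Lipschitz and positive, and $1-\chi$ vanishes near the diagonal. To treat $W$, note that $\phi$ and $h$ have compact support and belong to $W^{1,1}(\R^N)\cap L^3(\R^N)$. Hence the maps $x\mapsto\phi_x$ and $x\mapsto h_x$ are locally Lipschitz with values in $L^1(\Omega)$, and locally bounded with values in $L^3(\Omega)$. By the inequality $\|f\|_2\le\|f\|_1^{1/4}\|f\|_3^{3/4}$, they are locally $\frac14$-H\"older with values in $L^2(\Omega)$. Each term of $W$ is a bounded bilinear form on $L^2(\Omega)$ evaluated on these maps, so $W$ is locally $\frac14$-H\"older as well.
\end{proof}

\end{document}
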